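\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\p}{\mathfrak p}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\chr}{char}

\title{A plus construction for functors and the homology of $\Omega$-resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a functor from a small category $C$ to a group, Broto, Levi and Oliver identified the homology of an $\Omega$-resolution with the loop space homology of a plus construction on $|C|$. We extend their theorem to functors $C\to D$ with arbitrary target, with necessary and sufficient hypotheses. The main step is a plus construction for functors. It is a simplicial category $C^+$ with homotopy category $D$, and $\Omega$-resolutions compute the homology of its mapping spaces, together with composition. We also determine when $\Omega$-resolutions exist in any abelian category with enough projectives. These results answer questions of Broto, Levi and Oliver on existence and on geometric realization.
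\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a nonzero commutative ring.

\subsection{Known results}
We recall two definitions from \cite{BLO}. An \emph{$\Omega$-system} is an exact, fully faithful functor $\theta^*\colon\cB\to\cA$ between abelian categories, together with a left adjoint $\theta_*$. An \emph{$\Omega$-resolution} of a projective object $X\in\cB$ is a nonnegatively graded complex $P$ of projectives in $\cA$, with an augmentation $P\to\theta^*X$, such that:
\begin{itemize}
\item $H_0(P)\to\theta^*X$ is an isomorphism, and every $H_n(P)$ lies in the essential image $\theta^*\cB$;
\item $\theta_*P\to X$ is a quasi-isomorphism.
\end{itemize}
If it exists, it is unique up to chain homotopy equivalence \cite[Prop.~1.7]{BLO}. The main examples come from functors $\theta\colon C\to D$. There $\cA$ and $\cB$ are the categories of $RC$- and $RD$-modules (covariant functors to $R$-modules), $\theta^*$ is restriction, and $\theta_*$ is left Kan extension.

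Call an abelian group $M$ \emph{$R$-admissible} if either $\chr R=n>0$ and $M=nM$, or $\chr R=0$ and every element of $M$ is killed by an integer invertible in $R$. Sums and quotients of admissible groups are admissible. By \cite[Lemmas A.3 and A.7]{BLO}:
\begin{itemize}
\item[(A1)] If $\chr R>0$, then $M$ is admissible if and only if $M\otimes R=0$. If $\chr R=0$, then $M$ is admissible if and only if $M\otimes R=0=\Tor(M,R)$.
\item[(A2)] If $R$ has no idempotents other than $0$ and $1$, then $M$ is admissible if and only if $M\otimes R=0$.
\end{itemize}
A group $H$ is \emph{$R$-perfect} if $H^{\ab}\otimes R=0$.

The main theorem of Broto, Levi and Oliver \cite[Theorem A]{BLO} generalizes Benson's theorem \cite{Be} for finite groups. It concerns a functor from a connected category $C$ to a group $\pi$, such that $\pi_1|C|\to\pi$ is onto with kernel $H$. It says that if $H^{\ab}$ is $R$-admissible, then $R\pi$ has an $\Omega$-resolution, whose homology is $H_*(\Omega(|C|^+_R);R)$. Here $|C|^+_R$ is a plus construction killing $H$.

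They also prove that all projectives have $\Omega$-resolutions if $\cA$ has enough projectives and $\theta^*\cB$ is closed under subobjects and extensions \cite[Prop.~2.15]{BLO}. This applies to a family of functors whose targets are not groups \cite[Prop.~3.6]{BLO}, but does not cover their Theorem A. They ask for a general existence theorem \cite[Remark 2.17]{BLO}. They also ask when the homology of an $\Omega$-resolution is the homology of a space, in particular for that family \cite[Question 4.9]{BLO}.

There has been later progress on both the topological and the algebraic side. Carri\'on Santiago and Scherer \cite{CS} made the relative plus construction of a space functorial. Chuang and Lazarev \cite{CL} showed that a map of connected spaces has $R$-acyclic homotopy fibre exactly when it induces a homological epimorphism on chain algebras of loop spaces. Hebestreit and Scholze \cite{HS} classified the $\pi_0$-surjective homological epimorphisms of connective ring spectra by idempotent ideals. Their theorem, and the reflection arguments they discuss, give another approach to existence questions for module categories. None of these results realizes $\Omega$-resolutions by spaces when the target is not a groupoid, and I know of no earlier general result that does.

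\subsection{New results}
We may assume that $\theta$ is the identity on objects. Indeed, suppose that $\theta\colon C\to D'$ gives an $\Omega$-system. The counit at $RD'(d,-)$ is onto, so each $d$ is a retract of some $\theta(c)$. Let $D$ have the objects of $C$, with $D(x,y)=D'(\theta x,\theta y)$. Then $D\to D'$ induces an equivalence of module categories, so $C\to D$ gives the same $\Omega$-system.

Accordingly, small categories will share a fixed set of objects, and functors between them will be the identity on objects. A \emph{simplicial category} is a simplicial object in such categories. Ordinary categories are regarded as constant simplicial categories, and $D$ is always ordinary.

Let $A\to D$, $a\mapsto\bar a$, be a functor from a simplicial category, and let $f$ be a morphism of $D$. The \emph{factorization space} $F_A(f)$ is the simplicial set whose $n$-simplices are the composable strings
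\[
(u,a_n,\dots,a_1,v),\qquad u,v\in D,\quad a_i\in A_n,\quad u\bar a_n\cdots\bar a_1v=f,
\]
with the simplicial operators of the diagonal of the two-sided bar construction. For an ordinary category $C$, this is the nerve of the category of factorizations of $f$ through objects of $C$. It is never empty.

\begin{defn}
An \emph{$R$-plus construction} for $\theta\colon C\to D$ is a factorization $C\to C^+\to D$ through a simplicial category such that $\pi_0C^+\to D$ is an isomorphism and $F_C(f)\to F_{C^+}(f)$ is an $R$-homology isomorphism for every $f$.
\end{defn}

In the setting of \cite[Theorem A]{BLO}, $F_C(f)$ is the cover of $|C|$ with fundamental group $H$, and the mapping spaces of $C^+$ are loop spaces of a plus construction on $|C|$; see \S\ref{s:group}.

\begin{thm}\label{main}
Let $\theta\colon C\to D$ be a functor between small categories which is the identity on objects.
\begin{itemize}
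\item[(a)] The functor $\theta$ gives an $\Omega$-system in which every projective $RD$-module has an $\Omega$-resolution if and only if every $F_C(f)$ is connected and $H_1(F_C(f);R)=0$.
\item[(b)] An $R$-plus construction exists if and only if every $F_C(f)$ is connected and $H_1(F_C(f);\Z)$ is $R$-admissible. One can be built by attaching cells of dimensions $0$, $1$ and $2$ to mapping spaces. Any two are joined by a zigzag of functors, under $C$ and over $D$, which are $R$-homology isomorphisms on all mapping spaces. This part also holds when $C$ is a simplicial category.
\item[(c)] Let $C^+$ be any $R$-plus construction. Then each $RD(x,-)$ has an $\Omega$-resolution $P^x$, and
\[
H_*(P^x(y))\cong H_*(C^+(x,y);R)\qquad\text{for all }x,y.
\]
Moreover, the full dg subcategory of complexes of $RC$-modules on the objects $P^x$ is quasi-equivalent to the opposite of the dg category of $R$-chains on $C^+$.
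\item[(d)] Assume only the conditions in \textup{(a)}, and let $P^x$ be an $\Omega$-resolution of $RD(x,-)$. For every prime ideal $\p\subset R$ there is an $R_\p$-plus construction $C^+_\p$, and
\[
H_*(P^x(y))_\p\cong H_*(C^+_\p(x,y);R_\p).
\]
\end{itemize}
\end{thm}

The conditions in (a) and (b) coincide if $R$ has positive characteristic, is torsion-free, or has no nontrivial idempotents. For all these rings, whenever a functor has $\Omega$-resolutions of all projectives, those of the representables are chain complexes of spaces. For general $R$ this is false, so (d) cannot be replaced by a statement about a single space (Example \ref{nospace}). Mapping spaces cannot be replaced by loop spaces either (Example \ref{noloop}). Corollary \ref{family} treats the family in \cite[Question 4.9]{BLO}. Even for a group target, (a) improves \cite[Theorem A]{BLO}: an $\Omega$-resolution of $R\pi$ exists if and only if $H$ is $R$-perfect.

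Part (a) follows from the next theorem. It removes the hypothesis on subobjects from \cite[Prop.~2.15]{BLO} and needs no infinite sums or products.

\begin{thm}\label{abelian}
For an $\Omega$-system in which $\cA$ has enough projectives, the following are equivalent.
\begin{itemize}
\item[(i)] Every projective object of $\cB$ has an $\Omega$-resolution.
\item[(ii)] $(L_1\theta_*)(\theta^*X)=0$ for every projective $X\in\cB$.
\item[(iii)] $(L_1\theta_*)(\theta^*N)=0$ for every $N\in\cB$.
\item[(iv)] $\theta^*\cB$ is closed under extensions in $\cA$.
\end{itemize}
\end{thm}

For a single projective, Proposition \ref{obstruction} gives a complete sequence of obstructions.

\subsection*{Sources of ideas}
The proof of (b) follows the outline of Quillen's plus construction, with coefficients handled as in \cite[Prop.~A.5]{BLO}. Covering spaces are not available in our setting. We replace their cellular chains by a bimodule defined through Fox's free differential calculus, and prove a Hurewicz-type lemma for it (Lemma \ref{hurewicz}). We use free extensions of simplicial categories, as in Dwyer--Kan \cite{DK}, and the natural systems of Baues--Wirsching \cite{BW}. That connected factorization categories characterize fully faithful restriction is due, for set-valued functors, to Ad\'amek, El Bashir, Sobral and Velebil \cite{AESV}. The tower in \S\ref{s:alg} is an algebraic analogue of Dror's acyclic tower \cite{Dr}.

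\section{Existence of $\Omega$-resolutions}\label{s:alg}

Fix an $\Omega$-system in which $\cA$ has enough projectives, and a projective $X\in\cB$. The functor $\theta_*$ is right exact and preserves projectives, and $\theta_*\theta^*\cong\mathrm{id}$. We write $Q[m]$ for the complex $Q$ shifted up by $m$.

An \emph{$n$-stage} is a nonnegatively graded complex $P$ of projectives in $\cA$, with an isomorphism $H_0(P)\cong\theta^*X$, such that
\[
H_i(P)\in\theta^*\cB\ \ (i\le n),\qquad H_i(P)=0\ \ (i>n),\qquad H_i(\theta_*P)=0\ \ (1\le i\le n).
\]
Let $P^{(0)}$ be a projective resolution of $\theta^*X$; it is a $0$-stage. Given an $n$-stage $P=P^{(n)}$, put
\[
o_n(X)=H_{n+1}(\theta_*P^{(n)}).
\]
In particular $o_0(X)=(L_1\theta_*)(\theta^*X)$.

Suppose that $o_n(X)=0$, and let $N=H_{n+2}(\theta_*P)$. The sequence
\[
\theta_*P_{n+2}\to\dots\to\theta_*P_0\to X\to0
\]
is exact and consists of projectives. So it splits, and the cycles form a direct summand of $\theta_*P_{n+2}$. Thus $\theta_*P$ is the direct sum of $X$ in degree $0$, a contractible complex, and a complex starting in degree $n+2$. Writing brackets for homotopy classes of chain maps, we get a natural bijection
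\begin{equation}\label{classes}
[P,\theta^*N'[n+2]]\cong[\theta_*P,N'[n+2]]\cong\Hom_\cB(N,N')\qquad(N'\in\cB).
\end{equation}

Take a chain map $P\to\theta^*N[n+2]$ corresponding to $\mathrm{id}_N$. Lift it to $\varphi\colon P\to Q[n+2]$, where $Q$ is a projective resolution of $\theta^*N$. Let $P^{(n+1)}$ be the mapping cone of $\varphi$ shifted down by one. There is a degreewise split exact sequence
\[
0\to Q[n+1]\to P^{(n+1)}\to P\to0 .
\]
Hence $P^{(n+1)}$ has homology $\theta^*N$ in degree $n+1$, and the same homology as $P$ in all other degrees. After applying $\theta_*$, the homology in degrees $\le n$ is unchanged, and there is an exact sequence
\[
(L_1\theta_*)(\theta^*N)\to H_{n+2}(\theta_*P^{(n+1)})\to N\xrightarrow{\ \cong\ }N\to H_{n+1}(\theta_*P^{(n+1)})\to o_n(X)=0 .
\]
Therefore $P^{(n+1)}$ is an $(n+1)$-stage, and
\begin{equation}\label{quot}
o_{n+1}(X)\text{ is a quotient of }(L_1\theta_*)(\theta^*N).
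\end{equation}

\begin{prop}\label{obstruction}
The object $X$ has an $\Omega$-resolution if and only if the successively defined objects $o_0(X),o_1(X),\dots$ all vanish.
\end{prop}

\begin{proof}
Suppose that they vanish. The map $P^{(n+1)}\to P^{(n)}$ is an isomorphism in degrees $\le n$, so the tower is eventually constant in each degree. Its limit is a complex of projectives which agrees with $P^{(n)}$ in degrees $\le n$, for every $n$. It is therefore an $\Omega$-resolution.

Conversely, let $E$ be an $\Omega$-resolution, and let $E^n=\tau_{\le n}E$ be its truncation in the derived category. The complex $L\theta_*(\tau_{>n}E)$ has no homology in degrees $\le n$, and $\theta_*E\simeq X$. Hence
\begin{equation}\label{trunc}
H_i(L\theta_*E^n)=0\qquad(1\le i\le n+1).
\end{equation}
We have $P^{(0)}\simeq E^0$. If $P^{(n)}\simeq E^n$, then $o_n(X)=0$ by \eqref{trunc}. Write $H_{n+1}(E)=\theta^*N'$, and consider the triangle $E^{n+1}\to E^n\to\theta^*N'[n+2]$. By \eqref{trunc} for $n+1$, its second map corresponds under \eqref{classes} to an isomorphism $N\to N'$. So $P^{(n+1)}\simeq E^{n+1}$, and the induction continues.
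\end{proof}

\begin{proof}[Proof of Theorem \ref{abelian}]
Proposition \ref{obstruction} gives (i)$\Rightarrow$(ii). Together with \eqref{quot}, it gives (iii)$\Rightarrow$(i).

(ii)$\Rightarrow$(iii). Given $N$, apply $\theta_*$ to an epimorphism from a projective onto $\theta^*N$. This gives an exact sequence $0\to N'\to X\to N\to0$ with $X$ projective. In the exact sequence
\[
0=(L_1\theta_*)(\theta^*X)\to(L_1\theta_*)(\theta^*N)\to N'\to X,
\]
the last map is a monomorphism. So $(L_1\theta_*)(\theta^*N)=0$.

(iii)$\Rightarrow$(iv). An extension $0\to\theta^*N'\to M\to\theta^*N\to0$ stays exact under $\theta^*\theta_*$. By the five lemma, $M\to\theta^*\theta_*M$ is an isomorphism.

(iv)$\Rightarrow$(ii). Choose an exact sequence $0\to K\to P_0\to\theta^*X\to0$ with $P_0$ projective. Push it out along the unit $K\to\theta^*\theta_*K$. By (iv), the resulting extension comes from $\cB$, so it splits because $X$ is projective. Thus the unit extends to $P_0$. By adjunction, $\theta_*K\to\theta_*P_0$ is a split monomorphism. Its kernel is $(L_1\theta_*)(\theta^*X)$.
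\end{proof}

\section{Bar constructions and free extensions}

\subsection{Bar constructions}
Let $k$ be $\Z$ or $R$, and let $A$ be a simplicial category over $D$. A \emph{left $A$-module} $N$ consists of covariant functors $N_q$ from $A_q$ to $k$-modules, compatible with the simplicial operators. Right modules are contravariant. A module is \emph{levelwise free} if each $N_q$ is a direct sum of representable modules. Tensor products over $A$ are formed levelwise.

We write $H_*(N)$ for the homology of the associated chain complex. It is a module over $\pi_0A$, since edges of $A$ act by simplicial homotopies. We write $kA$ and $kD$ for the bimodules with values $kA(x,y)$ and $kD(x,y)$. Statements about bimodules are to be read at each pair $(x,y)$.

For a right module $M$ and a left module $N$, let $B(M,A,N)$ be the diagonal of the bisimplicial module
\[
B_{p,q}=\bigoplus_{c_0,\dots,c_p}M_q(c_p)\otimes kA_q(c_{p-1},c_p)\otimes\dots\otimes kA_q(c_0,c_1)\otimes N_q(c_0).
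\]
One of $M,N$ will always be $kD$, whose values are free $k$-modules. So $B$ is exact in the other variable, and for fixed $q$ the homology of $B_{*,q}$ is $\Tor_*^{kA_q}(M_q,N_q)$. By definition,
\begin{equation}\label{barF}
B(kD,A,kD)(x,y)=\bigoplus_{f\in D(x,y)}kF_A(f).
\end{equation}

\begin{lem}\label{bar}
Let $M$ be a right $A$-module.
\begin{itemize}
\item[(i)] If $M$ is levelwise free, then $B(M,A,kD)\to M\otimes_AkD$ is a quasi-isomorphism.
\item[(ii)] If $H_i(M)=0$ for $i<n$, then $H_iB(M,A,kD)=0$ for $i<n$, and
\[
H_nB(M,A,kD)\cong H_n(M)\otimes_{\pi_0A}kD .
\]
\end{itemize}
The symmetric statements hold for left modules.
\end{lem}

\begin{proof}
In (i), the higher Tor groups vanish for each $q$. For (ii), use the spectral sequence with $E^1_{p,i}=H_i(B_{p,*})$. By the Eilenberg--Zilber and K\"unneth theorems, its rows $i<n$ vanish, and row $n$ is the bar complex of $H_n(M)$, $\pi_0A$ and $kD$. So the homology in degree $n$ is $E^2_{0,n}$, which is the stated tensor product.
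\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We have $\theta_*=RD\otimes_C-$. By \eqref{barF},
\begin{equation}\label{tor}
(L_n\theta_*)(\theta^*RD(x,-))(y)\cong\bigoplus_{f\in D(x,y)}H_n(F_C(f);R).
\end{equation}
For $n=0$, the counit is the sum of the augmentations $H_0(F_C(f);R)\to R$. Both $\theta_*$ and $\theta^*$ preserve colimits. So the counit is an isomorphism on all modules if and only if every $F_C(f)$ is connected. The functor $(L_1\theta_*)\theta^*$ preserves sums, and every projective is a summand of a sum of representables. Now apply \eqref{tor} with $n=1$ and Theorem \ref{abelian}.
\end{proof}

From here to the end of \S\ref{s:plus}, $C$ may be simplicial. If every $F_C(f)$ is connected, then $kD\otimes_{\pi_0C}kD\cong kD$, by \eqref{barF} and Lemma \ref{bar}(ii). Tensoring over $D$ shows that in this case
\begin{equation}\label{epi}
N\xrightarrow{\ \cong\ }kD\otimes_{\pi_0C}N,\quad m\mapsto1\otimes m,\qquad\text{for every left $D$-module $N$.}
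\end{equation}

\subsection{Free extensions}
Call $C\to A$ a \emph{free extension} if each $A_q$ is obtained from $C_q$ by freely adjoining a set $G_q$ of arrows. Every morphism of $A_q$ is then uniquely a composable word
\begin{equation}\label{word}
w=c_rg_rc_{r-1}\cdots c_1g_1c_0,\qquad r\ge0,\quad c_i\in C_q,\quad g_i\in G_q .
\end{equation}
In particular, $kA(x,-)$ is a levelwise free left $C$-module. A basis is given by the words with source $x$ in which $c_r$ is an identity.

Free extensions arise by attaching cells. Given inclusions of simplicial sets $S_i\subset K_i$ and maps $S_i\to A(x_i,y_i)$, we \emph{attach the $K_i$} by freely adjoining to $A_q$ one arrow $x_i\to y_i$ for each $q$-simplex of $K_i$ outside $S_i$. The simplicial operators are those of $K_i$. This is a pushout of simplicial categories. The functor $\pi_0$ preserves such pushouts, since it is left adjoint to the inclusion of ordinary categories.

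Apply the small object argument to the inclusions $\partial\Delta^n\subset\Delta^n$. It factors any functor $C\to E$ as a free extension $C\to A$ followed by a functor $A\to E$ which is a weak equivalence on all mapping spaces. If $E$ lies over $D$, then each $F_A(f)\to F_E(f)$ is the diagonal of a levelwise weak equivalence, hence a weak equivalence. So \emph{every plus construction can be replaced by a free one with weakly equivalent mapping spaces}.

Let $C\to A$ be a free extension over $D$. Put
\[
W=\ker(kA\otimes_CkA\to kA),\qquad\delta(a)=1\otimes a-a\otimes1\in W .
\]
The map $\delta$ is simplicial, vanishes on $C$, and satisfies $\delta(ab)=\delta(a)b+a\delta(b)$.

\begin{lem}\label{fox}
$W_q$ is the free $A_q$-bimodule on the elements $\delta(g)$, $g\in G_q$.
\end{lem}

\begin{proof}
By the description of $kA$ as a free left $C$-module, the summand of $kA_q\otimes_{C_q}kA_q$ lying over the word \eqref{word} has $k$-basis
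\[
t_0=w\otimes1,\qquad t_i=(c_rg_r\cdots c_i)\otimes(g_ic_{i-1}\cdots g_1c_0)\quad(1\le i\le r).
\]
Each $t_i$ maps to $w$. So the kernel on this summand has basis
\[
t_i-t_{i-1}=(c_rg_r\cdots c_i)\,\delta(g_i)\,(c_{i-1}\cdots g_1c_0),\qquad1\le i\le r.
\]
As $w$ and $i$ vary, these run exactly once through the composable expressions $a\,\delta(g)\,b$.
\end{proof}

Define
\[
T=kD\otimes_CkA,\qquad U=kD\otimes_AW,\qquad L(A;k)=U\otimes_AkD .
\]
The sequence defining $W$ splits as a sequence of left $A$-modules, by $a\mapsto a\otimes1$. We therefore get an exact sequence
\begin{equation}\label{UT}
0\to U\to T\to kD\to0 .
\end{equation}
By Lemma \ref{fox}, $U$ is levelwise free as a right $A$-module, and $L(A;k)_q$ is the free $D$-bimodule on the $\delta(g)$, $g\in G_q$. Write $L(A)=L(A;\Z)$, so that $L(A;R)=L(A)\otimes R$. We also write $\delta$ for the induced simplicial maps from $kA$ to $U$ and to $L(A;k)$.

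Suppose that $\pi_0A=D$, meaning that $\pi_0A\to D$ is an isomorphism. Then the two parts of Lemma \ref{bar}, applied to $U$, give:
\begin{equation}\label{nak}
\text{if $H_i(U)=0$ for $i<n$, then $H_i(U)\xrightarrow{\ \cong\ }H_i(L(A;k))$ for $i\le n$.}
\end{equation}

\begin{prop}\label{criterion}
Let $C\to A$ be a free extension over $D$ with $\pi_0A=D$. The following are equivalent.
\begin{itemize}
\item[(i)] $A$ is an $R$-plus construction.
\item[(ii)] $RD\otimes_CRA\to RD$ is a quasi-isomorphism.
\item[(iii)] $H_*(L(A;R))=0$.
\end{itemize}
\end{prop}

\begin{proof}
Take $k=R$. By \eqref{UT}, condition (ii) says that $H_*(U)=0$. By \eqref{nak}, this is equivalent to (iii).

By \eqref{barF}, condition (i) says that the composite
\[
B(RD,C,RD)\to B(T,A,RD)\to B(RD,A,RD)
\]
is a quasi-isomorphism. For fixed $q$, the first map induces the change of rings map
\[
\Tor^{RC_q}_*(RD,RD)\to\Tor^{RA_q}_*(RD\otimes_{C_q}RA_q,RD).
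\]
This is an isomorphism, because $RA_q$ is free as a left $C_q$-module. So the first map is always a quasi-isomorphism. The second map is onto, with kernel $B(U,A,RD)$. This kernel is quasi-isomorphic to $L(A;R)$ by Lemma \ref{bar}(i). Hence (i) is equivalent to (iii).
\end{proof}

\section{The plus construction}\label{s:plus}

The bimodules $kA$, $W$, $T$, $U$, $L(A;k)$ and their bar constructions are built from composable strings of morphisms. Each splits as a direct sum over the morphisms $f$ of $D$, according to the composite of the string in $D$. All the maps above respect these splittings. We indicate the summand over $f$ by a subscript. Likewise, $A_f\subset A(x,y)$ is the preimage of $f\in D(x,y)$.

A \emph{graded bimodule} is a $D$-bimodule $M$ over $\Z$ with decompositions $M(x,y)=\bigoplus_{f\in D(x,y)}M_f$ such that $uM_fv\subset M_{ufv}$. These are the natural systems of \cite{BW}, and they form an abelian category. Let $\Phi_f$ be the free bimodule on one generator lying over $f$. Then $\Hom(\Phi_f,M)=M_f$, so $\Phi_f$ is projective. A graded bimodule is \emph{free} if it is a direct sum of such objects.

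The next lemma determines which classes in $H_1(L(A))$ come from loops in the mapping spaces of $A$.

\begin{lem}\label{hurewicz}
Suppose that every $F_C(f)$ is connected. Let $C\to A$ be a free extension over $D$ with $\pi_0A=D$. Then $H_0(L(A))=0$, and for every $f$ there is an exact sequence
\[
H_1(A_f;\Z)\xrightarrow{\ \delta_*\ }H_1(L(A))_f\to H_1(F_C(f);\Z)\to0 .
\]
\end{lem}

\begin{proof}
Take $k=\Z$, and let $J=\ker(\Z A\to\Z D)$. Then $H_0(J)=0$, and $H_1(J)=H_1(\Z A)$ is a left $D$-module. By Lemma \ref{bar}(ii) and \eqref{epi},
\[
H_0B(\Z D,C,J)=0,\qquad H_1B(\Z D,C,J)\cong H_1(\Z A).
\]
By Lemma \ref{bar}(i), $B(\Z D,C,\Z A)\to T$ is a quasi-isomorphism. Apply $B(\Z D,C,-)$ to $0\to J\to\Z A\to\Z D\to0$ and use \eqref{barF}. The long exact sequence shows that $H_0(T)\to\Z D$ is an isomorphism, and it gives an exact sequence
\[
H_1(A_f;\Z)\xrightarrow{\ \iota_*\ }H_1(T)_f\to H_1(F_C(f);\Z)\to0,\qquad\iota(a)=1\otimes a .
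\]

The map $a\mapsto\bar a\otimes1$ factors through the constant simplicial module $\Z D$, so it is zero on $H_1$. Thus $\iota_*$ is also induced by $\Z A\xrightarrow{\delta}U\subset T$. By \eqref{UT}, we have $H_0(U)=0$ and $H_1(U)\cong H_1(T)$. Finally, \eqref{nak} gives $H_0(L(A))=0$ and $H_1(U)\cong H_1(L(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Necessity.} Let $A$ be an $R$-plus construction. Consider the spectral sequence $E^1_{p,i}=H_i(B_{p,*})$ for $B(\Z D,A,\Z D)$. Its row $i=0$ is the bar complex $B(\Z D,D,\Z D)$, which has homology $\Z D$ in degree $0$ only. Also $E^1_{0,1}=0$, since $B_{0,*}$ is constant. So every $F_A(f)$ is connected and has $H_1(F_A(f);\Z)=0$.

The map $F_C(f)\to F_A(f)$ is an $R$-homology isomorphism, so $F_C(f)$ is connected. Let $Y$ be the mapping cone of this map on integral chains. Then $M=H_2(Y)$ surjects onto $H_1(F_C(f);\Z)$. Since $Y\otimes R$ is acyclic, the universal coefficient theorem gives $M\otimes R=0=\Tor(M,R)$. By (A1), $M$ is admissible, and so is its quotient.

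\smallskip
\emph{Existence.} Assume that every $F_C(f)$ is connected with admissible $H_1$.

\emph{Step 1: cells of dimensions $0$ and $1$.} Construct $A^1$ from $C$ by attaching, in this order:
\begin{enumerate}
\item a vertex $[f]$ lying over $f$, for every morphism $f$ of $D$;
\item an edge from $a$ to $b$, for every ordered pair $(a,b)$ of vertices of the resulting mapping spaces with $\bar a=\bar b$;
\item one further edge from $[f]$ to $[f]$, for every $f$.
\end{enumerate}
Then $C\to A^1$ is a free extension over $D$. The cells (1) make $\pi_0A^1\to D$ surjective, and the cells (2) make it injective.

The generators of $A^1_q$ over $C_q$ are the degeneracies of the attached cells. So the normalized chain complex of $L(A^1)$ is concentrated in degrees $1$ and $0$, where it has the form
\[
N_1\oplus N_0'\xrightarrow{\ (\partial,\,0)\ }N_0 .
\]
Here $N_0$, $N_1$ and $N_0'$ are the free graded bimodules on the cells (1), (2) and (3), respectively. In particular $N_0'\cong N_0$. By Lemma \ref{hurewicz}, $\partial$ is onto. It splits because $N_0$ is projective. Hence
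\[
Z:=H_1(L(A^1))=\ker\partial\oplus N_0'\cong\ker\partial\oplus N_0\cong N_1
\]
is a \emph{free} graded bimodule. The splitting also shows that $H_*(L(A^1;R))$ is $Z\otimes R$, concentrated in degree $1$.

\emph{Step 2: choosing loops.} Let $(z_i)$ be a basis of the graded bimodule $Z$, with $z_i$ lying over $f_i$. By Lemma \ref{hurewicz}, the cokernel of $\delta_*\colon H_1(A^1_{f_i};\Z)\to Z_{f_i}$ is admissible. We choose $h_i\in H_1(A^1_{f_i};\Z)$ as follows. If $\chr R=0$, choose it so that $\delta_*h_i=m_iz_i$ for an integer $m_i$ invertible in $R$. If $\chr R=n>0$, choose it so that $\delta_*h_i\equiv z_i$ modulo $nZ_{f_i}$. In both cases,
\begin{equation}\label{unit}
\delta_*h_i\otimes1=z_i\otimes\varepsilon_i\quad\text{in }Z\otimes R,\qquad\text{for some }\varepsilon_i\in R^\times .
\end{equation}
The simplicial set $A^1_{f_i}$ is connected. So $h_i$ is represented by a closed edge path, that is, by a simplicial map $S_i\to A^1_{f_i}$ from a subdivided circle with suitably oriented edges.

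\emph{Step 3: cells of dimension $2$.} Let $K_i$ be the cone on $S_i$, a two-dimensional contractible simplicial set. Form $A$ by attaching all the $K_i$ to $A^1$, and map $K_i$ to $f_i\in D$. Then $C\to A$ is a free extension over $D$. Since $\pi_0S_i\to\pi_0K_i$ is bijective, we still have $\pi_0A=D$.

The assignment $\sigma\mapsto\delta(\sigma)$ extends to a simplicial bimodule map $\Phi_{f_i}\otimes RK_i\to L(A;R)$. It carries $\Phi_{f_i}\otimes RS_i$ into $L(A^1;R)$. Comparing the bases given by Lemma \ref{fox}, we obtain an exact sequence
\[
0\to L(A^1;R)\to L(A;R)\to\bigoplus_i\Phi_{f_i}\otimes(RK_i/RS_i)\to0 .
\]
The homology of the quotient is $\bigoplus_i\Phi_{f_i}\otimes R$, concentrated in degree $2$. By naturality, the connecting homomorphism
\[
\bigoplus_i\Phi_{f_i}\otimes R\to H_1(L(A^1;R))=Z\otimes R
\]
is the $R$-linear bimodule map sending the $i$th generator to $\delta_*h_i\otimes1$. By \eqref{unit}, it is an isomorphism. So $H_*(L(A;R))=0$, and $A$ is an $R$-plus construction by Proposition \ref{criterion}.

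\smallskip
\emph{Uniqueness.} It is enough to compare two free plus constructions $A$ and $A'$. By necessity, every $F_C(f)$ is connected. Let $A''=A\sqcup_CA'$. This is a free extension of $C$, and $\pi_0A''=D\sqcup_{\pi_0C}D$.

Let $j,j'\colon D\to\pi_0A''$ be the two canonical functors. They agree on the image of $C$. So the function $(u,v)\mapsto j(u)j'(v)$ on the vertices of $F_C(f)$ takes equal values at the ends of each edge, and is therefore constant. Evaluating at $(f,1)$ and $(1,f)$ gives $j(f)=j'(f)$. Hence $j=j'$, and $\pi_0A''=D$. By Lemma \ref{fox}, $L(A'';R)=L(A;R)\oplus L(A';R)$. So $A''$ is a plus construction, by Proposition \ref{criterion}.

The functor $A\to A''$ is injective. Let $M=RA''(x,-)/RA(x,-)$. This is a left $A$-module, so its homology groups are $D$-modules. By Lemma \ref{bar}(i) and Proposition \ref{criterion}(ii), applied to $A$ and $A''$, the module $B(RD,C,M)$ is acyclic. If $H_n(M)$ were the lowest nonzero homology of $M$, then Lemma \ref{bar}(ii) and \eqref{epi} would give $H_nB(RD,C,M)\cong H_n(M)\ne0$. So $M$ is acyclic. Thus $A\to A''$ is an $R$-homology isomorphism on mapping spaces. By symmetry, so is $A'\to A''$.
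\end{proof}

\section{The homology of $\Omega$-resolutions}

From now on $C$ is an ordinary category.

\begin{proof}[Proof of Theorem \ref{main}(c)]
We may replace $C^+$ by a free plus construction $A$. Let $\Lambda(x,y)$ be the normalized chain complex of $RA(x,y)$. The shuffle map makes $\Lambda$ a dg category. Put $P^x=\Lambda(x,-)$.

Each $P^x_q$ is a summand of the free $RC$-module $RA_q(x,-)$, so it is projective. The homology $H_n(P^x)=H_n(A(x,-);R)$ is a module over $\pi_0A=D$, and it equals $RD(x,-)$ for $n=0$. By Proposition \ref{criterion}(ii), $\theta_*P^x\to RD(x,-)$ is a quasi-isomorphism. So $P^x$ is an $\Omega$-resolution with the stated homology. Any other $\Omega$-resolution is chain homotopy equivalent to it, so it remains to prove the dg statement for these $P^x$.

Right multiplication, with the Koszul sign, defines a dg functor from $\Lambda^{\mathrm{op}}$ to complexes of $RC$-modules which sends $x$ to $P^x$. The composite
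\[
\Lambda(x,y)\to\Hom_{RC}(P^y,P^x)\xrightarrow{\ e\ }\Hom_{RC}(RC(y,-),P^x)=\Lambda(x,y)
\]
is the identity, where $e$ is restriction along $RC(y,-)\to P^y$. So it suffices to show that $e$ is a quasi-isomorphism.

Let $Y$ be the mapping cone of $RC(y,-)\to P^y$. Then $\theta_*Y$ is an acyclic, nonnegatively graded complex of projectives, hence contractible. By adjunction, $\Hom_{RC}(Y,\theta^*N)$ is acyclic for every $RD$-module $N$. Since $Y$ is a nonnegatively graded complex of projectives, induction on $n$ shows that $\Hom_{RC}(Y,\tau_{\le n}P^x)$ is acyclic for every $n$. These complexes form a tower of surjections with limit $\Hom_{RC}(Y,P^x)$. By the Milnor exact sequence the limit is acyclic, so $e$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
We have $H_1(F_C(f);\Z)\otimes R_\p=0$, and the local ring $R_\p$ has no nontrivial idempotents. By (A2) and part (b), an $R_\p$-plus construction exists. Localization is exact and commutes with $\theta_*$, so $P^x\otimes_RR_\p$ is an $\Omega$-resolution of $R_\p D(x,-)$. Now apply part (c) over $R_\p$.
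\end{proof}

\section{Special cases and sharpness}

\subsection{Functors to a group}\label{s:group}
Let $C$ be connected, with a functor to a group $\pi$ such that $\pi_1|C|\to\pi$ is onto with kernel $H$. Then $D$ is a connected groupoid with vertex group $\pi$. In a simplex $(u,a_n,\dots,a_1,v)$ of $F_A(f)$, the element $u$ is arbitrary and determines $v$. So $F_A(f)$ is the $\pi$-cover of the classifying space $BA$ determined by $A\to D$. In particular, $F_C(f)$ is connected with fundamental group $H$. By \eqref{tor}, Proposition \ref{obstruction} and Theorem \ref{main}(a), $R\pi$ has an $\Omega$-resolution if and only if $H$ is $R$-perfect.

If $H^{\ab}$ is admissible, let $A$ be a plus construction. Since $\pi_0A$ is a groupoid, $A(x,x)\simeq\Omega BA$; see \cite{DK}. Thus $F_A(f)$ is the universal cover of $BA$. The map $|C|\to BA$ therefore kills exactly $H$ and is an $R$-homology isomorphism on $\pi$-covers. By \cite[Lemma A.2]{BLO}, it is a plus construction in the sense of that paper, and Theorem \ref{main}(c) gives their Theorem A for it.

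The same conclusion follows for any other plus construction of $(|C|,H)$. Indeed, any two map to their homotopy pushout under $|C|$ by maps which are isomorphisms on $\pi_1$ and on the $R$-homology of universal covers. Such maps are isomorphisms on the $R$-homology of loop spaces (compare \cite[Lemma 5.3]{CL}).

\subsection{The realization question}
The following is the family of \cite[Prop.~3.6 and Question 4.9]{BLO}.

\begin{cor}\label{family}
Let $\theta\colon C\to D$ be the identity on objects and surjective on morphisms. Put $K_y=\ker(\Aut_C(y)\to\Aut_D(y))$. Assume that $K_y$ acts transitively on each fibre of $C(x,y)\to D(x,y)$, for all $x,y$. Then $\theta$ has an $R$-plus construction $C^+$ if and only if every $K_y^{\ab}$ is $R$-admissible. In that case the $\Omega$-resolution of $RD(x,-)$ has homology $H_*(C^+(x,-);R)$.
\end{cor}

\begin{proof}
Let $I=\ker(\Z C\to\Z D)$. Since $\Z D=\Z C/I$, we have $\Z D\otimes_C\Z D=\Z D$ and $\Tor_1^{\Z C}(\Z D,\Z D)=I/I^2$. So every $F_C(f)$ is connected, and $H_1(F_C(f);\Z)=(I/I^2)_f$.

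By transitivity, $I(x,y)$ is spanned by the elements $(\alpha-1)\varphi$ with $\alpha\in K_y$ and $\varphi\in C(x,y)$. For fixed $\varphi$, the map $\alpha\mapsto(\alpha-1)\varphi$ is a homomorphism modulo $I^2$. So $(I/I^2)(x,y)$ is a quotient of a sum of copies of $K_y^{\ab}$. It is admissible if $K_y^{\ab}$ is.

Conversely, the preimage of $1_y$ in $C$ is $K_y$. So $I_{1_y}$ is the augmentation ideal $\mathfrak a$ of $\Z K_y$. The group $(I^2)_{1_y}$ is spanned by elements $(\alpha-1)\psi(\varphi-\varphi')$ with $\alpha,\psi\varphi,\psi\varphi'\in K_y$, so it equals $\mathfrak a^2$. Hence $H_1(F_C(1_y);\Z)=\mathfrak a/\mathfrak a^2=K_y^{\ab}$. Now apply Theorem \ref{main}(b) and (c).
\end{proof}

So the homology of the resolutions in \cite[Prop.~3.6(b)]{BLO} is realized by spaces over every field, over $\Z$, and over all the other rings listed after Theorem \ref{main}. Over a general ring it need not be.

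\begin{ex}\label{nospace}
Let $p$ be an odd prime and $R=\Q\times\F_p$. Let $C$ be the group $\Z/p^\infty$, and let $D$ be the trivial group. As noted in \cite[Example A.6]{BLO}, $\Z/p^\infty$ is $R$-perfect but not admissible. An $\Omega$-resolution $P$ of $R$ exists, and it is the product of those over $\Q$ and over $\F_p$. The first is an ordinary projective resolution, because $\Z/p^\infty$ is rationally acyclic. The second has the mod $p$ homology of a circle \cite[\S5.2]{BLO}. Thus $H_1(P)=\F_p$ and $H_2(P)=0$.

No space $Y$ has $H_*(Y;R)\cong H_*(P)$. For such a space, $H_1(Y;\Z)$ would be a torsion group with nonzero reduction mod $p$. It would then contain an element of order $p$, which forces $H_2(Y;\F_p)\ne0$.
\end{ex}

\begin{ex}\label{noloop}
The homology of \emph{every} connected space occurs in Corollary \ref{family}. By Kan--Thurston \cite{KT}, it suffices to realize the homology of an arbitrary group $H$. Embed $H$ in an acyclic group $K$, which is possible by \cite{BDH}. Let $C$ have two objects $x,y$, with
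\[
C(x,x)=1,\qquad C(y,y)=K,\qquad C(x,y)=K/H,\qquad C(y,x)=\varnothing .
\]
Let $D$ be the poset $x<y$, and let $P=P^x$. We claim that $H_*(P(y))\cong H_*(H;R)$.

For a projective $RC$-module $M$, there are natural exact sequences
\[
0\to R[K/H]\otimes_RM(x)\to M(y)\to\overline M\to0,\qquad 0\to(\theta_*M)(x)\to(\theta_*M)(y)\to\overline M_K\to0 .
\]
Here $\overline M$ is a projective $RK$-module, and $(\theta_*M)(x)=M(x)$. These assertions need only be checked for the two representable modules, where they are immediate.

Apply them to $P$. Since $\theta_*P\simeq RD(x,-)$, we get $P(x)\simeq R$, and $\overline P_K$ is acyclic. The first sequence then identifies the hyperhomology $\mathbb H_*(K;P(y))$ with $H_*(K;R[K/H])=H_*(H;R)$. On the other hand, $K$ is acyclic and acts trivially on $H_*(P(y))$. So $\mathbb H_*(K;P(y))\cong H_*(P(y))$, which proves the claim.

In particular $H_*(S^2;\Q)$ occurs. By Hopf's theorem, this is not the homology of a loop space.
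\end{ex}

\begin{ex}
Theorem \ref{main} also applies to every localization $C\to D=C[S^{-1}]$, although such a functor need not be full and $D$ need not be a groupoid. For each $s\colon x\to y$ in $S$, attach vertices $l_s,r_s\colon y\to x$, an edge from $1_x$ to $l_ss$, and an edge from $1_y$ to $sr_s$. The resulting simplicial category $A$ has $\pi_0A=D$. In $L(A)$, the boundaries of the two edges are $\delta(l_s)s$ and $s\,\delta(r_s)$. Since $s$ is invertible in $D$, the boundary map of the normalized complex is an isomorphism. By Proposition \ref{criterion}, $A$ is an $R$-plus construction for every $R$.
\end{ex}

\end{document}
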